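\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bP}{\bar\Phi}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}

\title{Sign Errors and Screening for Exponentially Many\\ $t$-Statistics without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Holm's step-down procedure rejects a two-sided hypothesis, the sign of the estimate is usually reported too. Whether the familywise guarantee covers these signs under dependence is a problem that goes back to Shaffer (1980). We solve it for large-scale $t$-tests on non-normal data, assuming nothing about the dependence among the $p$ coordinates of an observation. If their standardized third absolute moments are bounded and $\log p=o(n^{1/3})$, the probability of a false rejection or a wrong sign is at most $\alpha+o(1)$, uniformly in the means, for every $\alpha<2\{1-\Phi(1)\}=0.317\ldots$. Both restrictions are sharp. The exponent $1/3$ cannot be raised, and the conclusion fails just above that level, already for $p=n^2$. We also show that a Bonferroni test of many inequalities may ignore all statistics below $-a_n$, for any $a_n\to\infty$, with no allowance for $p$. Both results extend to $\beta$-mixing time series.
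\end{abstract}

\section{Introduction}

Student's statistic has nearly normal tails over a wide range even when the data have few moments, and this is what makes large-scale $t$-testing possible. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bP=1-\Phi$. The basic estimate is due to Jing, Shao and Wang \cite{JSW}.

\begin{theorem}\label{JSW}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with mean $0$, variance $1$ and $E|\xi_1|^{2+\delta}\le L$, where $0<\delta\le1$. For $0\le x\le (n^{\delta/2}/L)^{1/(2+\delta)}$,
\[
\frac{P\big(\sum_i\xi_i\ge x(\sum_i\xi_i^2)^{1/2}\big)}{\bP(x)}=1+O(1)\frac{L(1+x)^{2+\delta}}{n^{\delta/2}},
\]
where $O(1)$ is bounded by an absolute constant.
\end{theorem}

Combined with a union bound, this justifies Bonferroni's and Holm's \cite{Holm} procedures for $p$ coordinate means when $\log p=o(n^{\delta/(2+\delta)})$, whatever the dependence among the coordinates. See Fan, Hall and Yao \cite{FHY} and, for time series, Chen, Shao and Wu \cite{CSW}.

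That argument protects only against rejecting a zero mean. In many studies no mean is exactly zero, and the error that matters is to declare a negative mean positive, or the reverse. Here the union bound fails. Holm's critical value falls as hypotheses are rejected, so each of exponentially many nonzero means may receive the wrong sign at a critical value meant for a few hypotheses.

Shaffer \cite{Sh80} proved that sign errors are covered for independent statistics from suitable families, and showed that they need not be for independent Cauchy statistics. Finner \cite{Fi} extended her method to other procedures and to special forms of dependence. Guo and Romano \cite{GR} constructed modified procedures for independence and for certain block and positive dependence structures. We know of no published solution for Holm's own procedure under general dependence; see also \cite{Sh02}.

A related difficulty arises for one-sided hypotheses $\mu_j\le0$. One would like to ignore coordinates with very negative statistics and correct only for the rest. In fixed dimension, any cutoff that tends slowly to $-\infty$ is safe \cite{Ha,AS}. In high dimension, Chernozhukov, Chetverikov and Kato \cite{CCK} use a cutoff of about $-2\sqrt{2\log p}$, so that the selection is correct for all coordinates at once. Cutoffs free of $p$ have been justified under independence and some special dependence structures \cite{EPG,ZSS}.

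This paper solves both problems for $t$-statistics, in the full range of $p$ given by Theorem \ref{JSW} and under its marginal moment condition alone. The results do not follow from a high-dimensional normal approximation. Such approximations are available for individual order statistics of small rank under stronger tail conditions \cite{Ding,SF}, whereas Holm's procedure involves every rank. More decisively, there are levels at which the procedure is valid for jointly normal statistics and invalid for $t$-statistics under our assumptions. Our method is to reveal the observations one at a time and list the coordinates in the order in which they first come close to an error. Most listed coordinates remain close, and so they raise the critical value enough to pay for the whole list.

Section \ref{proc} defines the two procedures, and Section \ref{main} states the results. Section \ref{appl} treats time series and many moment inequalities. Section \ref{counter} shows that the restriction on the level is needed. Section \ref{proofs} contains the proofs.

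\section{Procedures and Error Rates}\label{proc}

Let $X_1,\dots,X_n$ be i.i.d.\ vectors in $\mathbb R^p$ whose $j$th coordinate has mean $\mu_j$ and variance $\sigma_j^2>0$. Put
\[
T_j=\frac{\sqrt n\,\bar X_j}{\hat\sigma_j},\qquad
\hat\sigma_j^2=\frac1{n-1}\sum_{i=1}^n(X_{ij}-\bar X_j)^2,\qquad
\theta_j=\frac{\sqrt n\,\mu_j}{\sigma_j},
\]
with $T_j=0$ if $\hat\sigma_j=0$.

\subsection{Holm's procedure with signs}

Let $t_k=\bP^{-1}(\alpha/(2k))$. The hypotheses $\mu_j=0$ are examined in decreasing order of $|T_j|$. When $k$ of them remain, the next is rejected if its $|T_j|$ is at least $t_k$; otherwise the procedure stops. A rejected mean is declared to have the sign of $T_j$. An \emph{error} is the rejection of some $j$ with $\mu_jT_j\le0$, which covers both false rejections and wrong signs. Let $\mathcal E$ be the event that an error occurs.

Hypothesis $j$ is rejected if and only if there are distinct indices $j_1,\dots,j_r$, with $j_r=j$, such that $|T_{j_i}|\ge t_{p-i+1}$ for all $i\le r$. Three facts follow.
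\begin{itemize}
\item[(H1)] The set of vectors $(T_j)$ that produce an error is closed.
\item[(H2)] An error persists if the $|T_j|$ are increased and their signs are kept.
\item[(H3)] If $j\in J$ is rejected, it is also rejected when the procedure is run on $J$ alone.
\end{itemize}

Exact marginal laws do not suffice for $P(\mathcal E)\le\alpha$. Let $p=2$, $T_1\sim N(0,1)$ and $T_2\sim N(t_2,1)$. Couple them so that $t_1\le|T_1|<t_2$ implies $T_2\ge t_2$, and $T_2\le-t_2$ implies $|T_1|<t_1$. Then $P(\mathcal E)=\alpha+\bP(2t_2)$. A proof must therefore use the fact that all the statistics come from the same independent observations.

\subsection{Bonferroni's procedure with screening}

Given $a_n>0$, let $\hat k=\#\{j:T_j\ge-a_n\}$. Reject $\mu_j\le0$ if
\begin{equation}\label{screen}
T_j\ge\bP^{-1}\big(\alpha/(\hat k\vee1)\big).
\end{equation}
Let $\mathcal E'$ be the event that a true hypothesis is rejected. Up to a factor $\Phi(a_n)$ in the level, this is the conditionalized Bonferroni procedure of Ellis, Pecanka and Goeman \cite{EPG} and Zhao, Small and Su \cite{ZSS}. The former show that with a fixed cutoff it can fail under negative dependence.

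\section{Main Results}\label{main}

Fix $0<\delta\le1$ and $L<\infty$. Let $\PP_n$ be the class of all laws on $\mathbb R^p$, $p=p_n$, such that
\begin{equation}\label{mom}
E|X_{1j}-\mu_j|^{2+\delta}\le L\sigma_j^{2+\delta},\qquad 1\le j\le p.
\end{equation}
The means and the dependence among coordinates are unrestricted. Throughout we assume
\begin{equation}\label{dim}
\log p=o\big(n^{\delta/(2+\delta)}\big).
\end{equation}

\subsection{Sign errors}

\begin{theorem}\label{holm}
If $0<\alpha<2\bP(1)=0.3173\ldots$, then
\[
\limsup_{n\to\infty}\ \sup_{\PP_n}P(\mathcal E)\le\alpha .
\]
\end{theorem}

Student quantiles exceed normal ones, so the theorem also holds when they are used as critical values.

For $\delta=1$ the range is $\log p=o(n^{1/3})$, and it cannot be enlarged even for false rejections alone. Let the coordinates be independent copies of a centered variable with finite fourth moment and skewness $\kappa\ne0$. Wang \cite{Wa} showed that the ratio in Theorem \ref{JSW} is then $\{1+o(1)\}\exp(-\kappa x^3/(3\sqrt n))$ for $x=O(n^{1/6})$. If $\log p\sim cn^{1/3}$, the first step therefore rejects with limiting probability $1-\exp\{-\alpha\cosh(\kappa(2c)^{3/2}/3)\}$. This is close to one for large $c$.

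\subsection{Screening}

\begin{theorem}\label{scr}
If $0<\alpha<\bP(1)=0.1586\ldots$ and $a_n\to\infty$ at any rate, then
\[
\limsup_{n\to\infty}\ \sup_{\PP_n}P(\mathcal E')\le\alpha .
\]
\end{theorem}

For instance, Hansen's \cite{Ha} cutoff $a_n=\sqrt{2\log\log n}$ may be used in \eqref{screen} when $p=\exp(n^{1/4})$ and $\delta=1$, although it may then discard a great many binding hypotheses.

\subsection{Means far from zero}

The core of both theorems is the following statement. Fix $0<\gamma<\bP(1)$. Put $z_k=\bP^{-1}(\gamma/k)$ and $z_0=z_1$, so that $z_1>1$. With $\max\emptyset=-\infty$, define
\[
M_b=\max\{T_j:\theta_j<-b\},\qquad N_b(x)=\#\{j:\theta_j<-b,\ T_j\ge-x\}.
\]

\begin{theorem}\label{far}
There are $C,c>0$, depending only on $\gamma$, such that for all fixed $b\ge10$ and $K\ge1$,
\begin{align}
\limsup_{n\to\infty}\ \sup_{\PP_n}P\big(M_b\ge z_{N_b(3b)}\big)&\le Cb^{-2},\label{far1}\\
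\limsup_{n\to\infty}\ \sup_{\PP_n}P\big(M_b\ge z_1,\ N_b(1)\le K\big)&\le CKb\,e^{-cb}.\label{far2}
\end{align}
\end{theorem}

Neither bound involves $p$. Thus means that are more than a large constant number of standard errors from zero cause almost no sign errors, however many of them there are.

When only boundedly many means lie closer to zero, we are left with a normal model of fixed dimension. We include a proof of the fact needed for that case.

\begin{proposition}\label{normal}
Let $\alpha\le0.32$, and apply Holm's procedure to a normal vector with arbitrary means and correlations and with variances in $(0,1]$. The probability of an error is at most $\alpha$.
\end{proposition}

Our bounds for non-normal data are asymptotic, and we do not give a rate of convergence.

\section{Applications}\label{appl}

\subsection{High-dimensional time series}

Let $(X_i)$ be a strictly stationary sequence in $\mathbb R^p$ whose law may depend on $n$. Let $\beta(m)$ be the $\beta$-mixing coefficients of the whole vector process. Suppose that, for some $r>2+\delta$ and positive constants $c_1,\dots,c_4,\nu$ free of $n$,
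\begin{equation}\label{ts}
E|X_{1j}-\mu_j|^r\le c_1^r,\qquad
\operatorname{Var}\Big(\sum_{i=1}^mX_{ij}\Big)\ge c_2m,\qquad
\beta(m)\le c_3e^{-c_4m^\nu}
\end{equation}
for all $j$ and $m$. We use the interlaced blocks of Chen, Shao and Wu \cite{CSW}. Take $m=\lceil(c_4^{-1}\log n)^{1/\nu}\rceil$ and $n'=\lfloor n/(2m)\rfloor$, and set
\[
Y_i=X_{2m(i-1)+1}+\dots+X_{2m(i-1)+m},\qquad 1\le i\le n'.
\]

\begin{theorem}\label{series}
Assume \eqref{ts} and $\log p=o\big((n')^{\delta/(2+\delta)}\big)$. The conclusions of Theorems \ref{holm} and \ref{scr} hold for the $t$-statistics of $Y_1,\dots,Y_{n'}$, uniformly over the processes satisfying \eqref{ts}.
\end{theorem}

With $\delta=\nu=1$, this gives simultaneous sign statements for all coordinates when $\log p=o\{(n/\log n)^{1/3}\}$.

\subsection{Many moment inequalities}

To test $\max_j\mu_j\le0$, reject when \eqref{screen} holds for some $j$. The two-step self-normalized test of \cite{CCK} has the same form, but its cutoff is about $-2\sqrt{2\log p}$, and its analysis uses a fourth moment of the maximum over coordinates.

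The difference can be of first order. Let the marginals be normal and $p\to\infty$. Suppose that $k$ coordinates have $\theta_j\ge0$ and the rest have $\theta_j=-\sqrt{2\log p}$. The rule of \cite{CCK} retains nearly all coordinates, so its critical value is about $\sqrt{2\log p}$. If $a_n=o(\sqrt{\log p})$, each slack coordinate is retained in \eqref{screen} with probability $p^{-1+o(1)}$. Our critical value is then at most $\sqrt{2\log k}+o_P(\sqrt{\log p})$.

\section{A Counterexample}\label{counter}

One very large observation drives a $t$-statistic to $\pm1$. This is the source of the bounds on $\alpha$.

\begin{proposition}\label{cex}
Let $\delta=1$, $L=3$ and $p=n^2$. The conclusion of Theorem \ref{holm} is false for $2\bP(1)<\alpha<1/e$. If $a_n=o(n^{1/4})$, the conclusion of Theorem \ref{scr} is false for $\bP(1)<\alpha<1/e$.
\end{proposition}

\begin{proof}
Let $X_{ij}=-n^{-1/4}+\ep_{ij}+nB_{ij}$, where the $\ep_{ij}$ are uniform signs, the $B_{ij}$ are Bernoulli$(n^{-3})$, and all are independent. Every mean is negative. The variance tends to $1$ and the third absolute central moment to $2$, so \eqref{mom} holds for large $n$.

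With probability tending to $1/e$, exactly one of the $n^3$ variables $B_{ij}$ equals $1$, say in coordinate $j^*$, and $|\sum_i\ep_{ij}|\le n^{3/4}/2$ for all $j$. On this event $T_j\le-n^{1/4}/3$ for $j\ne j^*$, while $T_{j^*}=1+o(1)$. Holm's procedure rejects every $j\ne j^*$. It then rejects $j^*$ with the wrong sign, because $t_1<1$. In \eqref{screen} we have $\hat k=1$, and $j^*$ is rejected because $\bP^{-1}(\alpha)<1$.
\end{proof}

For $2\bP(1)<\alpha\le0.32$, Propositions \ref{normal} and \ref{cex} together show that the normal model gives the wrong answer for $t$-statistics, even when $p$ is polynomial in $n$.

\section{Proofs}\label{proofs}

We follow each statistic as the observations arrive and stop it when it first reaches a given level. Its later increments are independent of the past, however the coordinate was selected. Hence a union bound may be taken over positions in the list of stopped coordinates, rather than over all $p$ coordinates.

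Fix an arbitrary sequence of laws in $\PP_n$. Constants $C$ depend at most on $\gamma$. Let $\F_i=\sigma(X_1,\dots,X_i)$ and
\[
y_{ij}=\frac{X_{ij}-\mu_j}{\sigma_j\sqrt n},\qquad
\ell=\log(np),\qquad h=\ell^{-1/2},\qquad
\Delta=L\ell^{1+\delta/2}n^{-\delta/2}.
\]
By \eqref{dim}, $\Delta\to0$. Also $z_p\le3\sqrt\ell$ for large $n$. Call $y_{ij}$ \emph{large} if $|y_{ij}|>h$. Let $\iota_{ij}$ be the indicator of this event, and put $\tilde y_{ij}=y_{ij}(1-\iota_{ij})$. Dropping indices, we have $nE|y|^{2+\delta}\le\Delta h^{2+\delta}$, and so
\begin{equation}\label{moms}
\begin{gathered}
nE\iota\le\Delta,\qquad n|E\tilde y|\le\Delta h,\qquad 1-\Delta h^2\le nE\tilde y^2\le1,\\
nE|\tilde y|^3\le\Delta h^3,\qquad nE\tilde y^4\le\Delta h^4 .
\end{gathered}
\end{equation}
Taylor's formula then gives
\begin{equation}\label{mgf}
Ee^{\lambda\tilde y+\iota}\le\exp\{(\lambda^2/2+C\Delta)/n\},\qquad|\lambda|\le3\sqrt\ell .
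\end{equation}
Define the processes
\[
Z_j(i)=\sum_{l\le i}y_{lj},\qquad
D_j(i)=\Big(1+\sum_{l\le i}y_{lj}^2\iota_{lj}\Big)^{1/2},\qquad
U_j(i)=\frac{\theta_j+Z_j(i)}{D_j(i)} .
\]
Thus $U_j(0)=\theta_j$. Write $Z_j=Z_j(n)$, $U_j=U_j(n)$, $V_j^2=\sum_iy_{ij}^2$ and $\tilde V_j^2=\sum_i\tilde y_{ij}^2$. Then
\begin{equation}\label{T}
T_j=\frac{\theta_j+Z_j}{\hat\sigma_j/\sigma_j},\qquad
\frac{\hat\sigma_j^2}{\sigma_j^2}=\frac n{n-1}\Big(V_j^2-\frac{Z_j^2}n\Big).
\end{equation}
Let $T_j^0$ be the $t$-statistic of the centered data $X_{ij}-\mu_j$. For $x>0$, the event $T_j^0\ge x$ implies $Z_j\ge x\{n/(n-1+x^2)\}^{1/2}V_j$. Since $\ell^2/n\to0$, Theorem \ref{JSW} yields
\begin{equation}\label{marg}
P(\pm T_j^0\ge x)\le\{1+o(1)\}\bP(x)\quad\text{uniformly in $j$ and }0<x\le3\sqrt\ell .
\end{equation}

\begin{lemma}\label{good}
There are numbers $\ep=o(\ell^{-1/2})$ and an event $G$, invariant under permutations of the observations, such that $P(G)\to1$ and the following holds on $G$ for every $j$: $\tilde V_j^2\le2$, the variables $T_j$ and $U_j$ have the same sign, and $(1-\ep)|T_j|\le|U_j|$.
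\end{lemma}

\begin{proof}
Let $G$ be the event that $1-3\sqrt\Delta\,h\le\tilde V_j^2\le2$ and $|Z_j|\le2\sqrt\ell\,V_j$ for all $j$. Independent nonnegative variables satisfy
\[
P\Big(\sum\zeta_i\le\sum E\zeta_i-u\Big)\le\exp\Big(-\frac{u^2}{2\sum E\zeta_i^2}\Big);
\]
see \cite[Theorem 2.19]{DLS}. With $u=2\sqrt\Delta\,h$ and \eqref{moms}, the lower bound on $\tilde V_j^2$ fails with probability at most $e^{-2\ell}$. Also $E\exp(3\ell\tilde V_j^2)\le e^{3\ell+C\Delta}$, so the upper bound fails with probability at most $Ce^{-3\ell}$. By Theorem \ref{JSW}, the bound on $Z_j$ fails with probability at most $Ce^{-2\ell}$. Hence $P(G)\to1$.

On $G$ we have $V_j^2\ge(1-3\sqrt\Delta\,h)D_j(n)^2$. By \eqref{T}, $\hat\sigma_j/\sigma_j\ge(1-\ep)D_j(n)$ with $\ep=3\sqrt\Delta\,h+4\ell/n$.
\end{proof}

The next bound holds for every value of the $i$th observation, so it is unaffected by overshoot. The way large terms are removed comes from \cite{JSW}.

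\begin{lemma}\label{after}
Fix $b\ge1$. For all large $n$, all $i\ge1$ and $j$, and all $1\le x\le3\sqrt\ell$,
\[
P(U_j\ge x\mid\F_i)\le Ce^{-x^2/2-bx}\qquad\text{on the event }\{U_j(i-1)<-b\}.
\]
\end{lemma}

\begin{proof}
Put $D=D_j(i-1)\ge1$ and $Q=D_j(n)^2-D^2$. The variables $S=\sum_{l>i}\tilde y_{lj}$ and $R=\sum_{l>i}\iota_{lj}$ are independent of $\F_i$. There are at most $R+1$ large terms from time $i$ onwards, and their squares sum to $Q$. Hence $U_j(i-1)<-b$ and $U_j\ge x$ imply
\[
x\sqrt{D^2+Q}\le-bD+h+S+\sqrt{(R+1)Q}.
\]
If $R+1\le x^2$, the Cauchy--Schwarz inequality gives
\[
\sqrt{(R+1)Q}+D\sqrt{x^2-R-1}\le x\sqrt{D^2+Q}.
\]
It follows that $S\ge b+x-(R+1)/x-h$, and so $xS+R\ge x^2+bx-4$. By \eqref{mgf} with $\lambda=x$, this has probability at most $Ce^{-x^2/2-bx}$.

Otherwise $R\ge\lfloor x^2\rfloor\ge x^2/2$. This has probability at most $\Delta^{x^2/2}$, which is at most $e^{-x^2/2-bx}$ once $\Delta\le e^{-1-2b}$.
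\end{proof}

\begin{lemma}\label{stay}
Let $\tau_1,\dots,\tau_p$ be $(\F_i)$-stopping times, possibly infinite, and let $H=\{j:\tau_j\le n\}$. Then
\[
E\Big[\frac1{|H|\vee1}\sum_{j\in H}\{Z_j-Z_j(\tau_j)\}^2\Big]\le1 .
\]
\end{lemma}

\begin{proof}
Let $H_i=\{j:\tau_j\le i\}$ and $W_i=(|H_i|\vee1)^{-1}\sum_{j\in H_i}\{Z_j(i)-Z_j(\tau_j)\}^2$. Indices that enter at time $i+1$ add zero to the sum and can only enlarge the denominator. Therefore
\[
W_{i+1}\le\frac1{|H_i|\vee1}\sum_{j\in H_i}\{Z_j(i)-Z_j(\tau_j)+y_{i+1,j}\}^2 ,
\]
and $E(W_{i+1}\mid\F_i)\le W_i+1/n$. Since $W_0=0$, the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{far}]
Only coordinates with $\theta_j<-b$ are considered.

\emph{Proof of \eqref{far1}.} Let $\tau_j=\min\{i:U_j(i)\ge-b\}\ge1$. List the members of $H=\{j:\tau_j\le n\}$ as $j_1,j_2,\dots$ in increasing order of $\tau_j$, breaking ties by index. The event $\{j_r=j,\ \tau_j=i\}$ belongs to $\F_i$, and on it $U_j(i-1)<-b$. Summing Lemma \ref{after} over these disjoint events gives
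\begin{equation}\label{rth}
P(|H|\ge r,\ U_{j_r}\ge x)\le Ce^{-x^2/2-bx},\qquad1\le x\le3\sqrt\ell .
\end{equation}

By Lemma \ref{stay}, outside an event of probability at most $2/b^2$, at least half of the $j\in H$ satisfy $|Z_j-Z_j(\tau_j)|\le b$. For such $j$,
\[
\theta_j+Z_j\ge-bD_j(\tau_j)-b\ge-2bD_j(n).
\]
So $U_j\ge-2b$, and on $G$ we get $T_j\ge-3b$. Thus $|H|\le2N_b(3b)$.

Suppose in addition that $T_j\ge z_{N_b(3b)}$ for some $j$. Then $U_j>0$, so $j=j_r$ for some $r\le2N_b(3b)$. Hence $U_{j_r}\ge(1-\ep)x_r$, where $x_r=z_{\lceil r/2\rceil}$. For large $n$ we have $(1-\ep)x_r\ge1$ and $\ep(x_r+b)\le1$ for all $r\le p$. We also have $e^{-x^2/2}\le6e^x\bP(x)$ for $x\ge1$, and $\bP(x_r)\le2\gamma/r$. By \eqref{rth},
\begin{align*}
P\big(M_b\ge z_{N_b(3b)}\big)
&\le P(G^c)+\frac2{b^2}+C\sum_{r\le p}e^{-x_r^2/2-(b-1)x_r}\\
&\le o(1)+\frac2{b^2}+Ce^{-(b-3)}\sum_{r\ge1}\frac{e^{-x_r}}r .
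\end{align*}
The last series converges because $x_r\sim\sqrt{2\log r}$. This proves \eqref{far1}.

\emph{Proof of \eqref{far2}.} We may take $K$ to be an integer. Put $d=\min\{1/4,(z_1-1)/2\}$, $m=\lceil4n/b\rceil$ and $\eta=m/n$, so that $\eta\le1/2$ for large $n$. Now let
\[
\tau_j=\min\{i\ge n-m:U_j(i)\ge-1/2\}.
\]
Order the coordinates with $\tau_j\le n$ as before, and call the first $K+1$ of them \emph{marked}. If there are fewer, all are marked. Let $B$ be the event that some marked $j$ has a large term after time $\tau_j$ or has $|\sum_{i>\tau_j}\tilde y_{ij}|>d$. Conditioning on the past as for \eqref{rth}, and using \eqref{mgf} with $\lambda=\pm d/\eta$, we obtain
\begin{equation}\label{B}
P(B)\le(K+1)\big\{\Delta+2e^{-d^2/(2\eta)+C\Delta}\big\}.
\end{equation}
Off $B$, every marked $j$ satisfies $|U_j-U_j(\tau_j)|\le d$.

Let $A=G\cap\{M_b\ge z_1,\ N_b(1)\le K\}$. On $A$, let $j^*$ be the smallest index with $T_{j^*}\ge z_1$. Consider an outcome in $A\setminus B$. Every marked $j$ has $U_j\ge-3/4$, and hence $T_j\ge-1$. There are therefore at most $K$ marked coordinates, so every $j$ with $\tau_j\le n$ is marked. In particular $j^*$ is marked, and for large $n$,
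\[
U_{j^*}(\tau_{j^*})\ge(1-\ep)z_1-d>1 .
\]
A single step from a negative value cannot take $U_j(i)$ above $1$, because $|y_{ij}|\le D_j(i)$. Hence $\tau_{j^*}=n-m$. So on $A\setminus B$ the following event $F$ occurs: the last $m$ terms $y_{ij^*}$ include no large term, and their sum is at most $d$.

Both $A$ and $j^*$ are invariant under permutations of the observations. Given the unordered sample, the last $m$ observations form a simple random sample. If coordinate $j^*$ has a large term, then $F$ fails with conditional probability at least $\eta$. If it has none, then $V_{j^*}^2\le2$ and $Z_{j^*}>-\theta_{j^*}>b$. The sum of the last $m$ terms then has conditional mean $\eta Z_{j^*}\ge4$ and conditional variance at most $\eta V_{j^*}^2\le1$. By Chebyshev's inequality, $F$ fails with conditional probability at least $1/2\ge\eta$.

In either case the conditional probability is at least $\eta$, so $\eta P(A)\le P(A\setminus F)\le P(B)$. Since $\eta\to4/b$, \eqref{B} gives $\limsup P(A)\le(K+1)b\,e^{-d^2b/8}$.
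\end{proof}

For Proposition \ref{normal} we need an inequality for the normal law. It says that adding a centered coordinate costs less than is saved by raising the critical value. Let $\xi$ be standard normal.

\begin{lemma}\label{add}
Let $\alpha\le0.32$, $K\ge2$, $0<\sigma\le1$ and $f(x,t)=P(|x+\sigma\xi|\ge t)$. If $\sum_{j=1}^Kf(x_j,t_K)<1$, then
\[
f(0,t_{K+1})+\sum_{j=1}^Kf(x_j,t_{K+1})\le\sum_{j=1}^Kf(x_j,t_K).
\]
\end{lemma}

\begin{proof}
Put $u=t_K/\sigma$ and $v=\bP(u)\le0.16/K$. Define $u'$ by $\bP(u')=Kv/(K+1)$. The normal hazard rate is increasing, so $\bP(t/\sigma)/\bP(t)$ is nonincreasing in $t\ge0$. Hence $t_{K+1}/\sigma\ge u'$, and $f(0,t_{K+1})\le Kg$, where $g=2v/(K+1)$. It suffices to prove that, for each $j$ and $w=|x_j|/\sigma$,
\begin{equation}\label{band}
P(u\le|w+\xi|<u')\ge g .
\end{equation}
Equality holds at $w=0$.

Suppose that $w\le u$. The density of $|w+\xi|$ at $y$ is $2\varphi(y)e^{-w^2/2}\cosh(wy)$. The function $t^{-2}\log\cosh t$ is decreasing, and $u^2\ge2\log2$. So for $y\ge u$,
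\[
\log\cosh(wy)\ge\frac{w^2}{u^2}\log\cosh(u^2)\ge\frac{w^2}{u^2}(u^2-\log2)\ge\frac{w^2}2 .
\]
Thus the density on $[u,u']$ is at least its value for $w=0$, and \eqref{band} holds.

Suppose that $w>u$, and put $v_0=\Phi(u-w)<1/2$. Since $f(x,t)\ge f(0,t)$ for all $x$,
\[
v_0\ge1-f(x_j,t_K)>\sum_{i\ne j}f(x_i,t_K)\ge2(K-1)v .
\]
Let $I(r)=\varphi(\Phi^{-1}(r))$, which is concave and symmetric about $1/2$. The probability in \eqref{band} is at least $\Phi(u'-w)-v_0$. It is therefore enough to show that $\Phi^{-1}(v_0+g)-\Phi^{-1}(v_0)\le u'-u$, that is,
\begin{equation}\label{len}
\int_{v_0}^{v_0+g}\frac{dr}{I(r)}\le\int_{Kv/(K+1)}^{v}\frac{dr}{I(r)} .
\end{equation}
With $z=\bP^{-1}(r)$ we have $rI'(r)/I(r)=z\bP(z)/\varphi(z)$, which increases in $z\ge0$. So $I(3r)/I(r)$ is nonincreasing on $(0,1/6]$. From $I(0.0712)<0.1361$ and $I(0.2136)>0.2910$ we get
\begin{equation}\label{num}
I(3r)\ge2.13\,I(r),\qquad0<r\le0.0712 .
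\end{equation}
If $K\ge3$, then $v\le0.054$ and $[v_0,v_0+g]\subset[3v,1-3v]$. The left side of \eqref{len} is at most $g/I(3v)\le g/(2I(v))$, which is at most the right side.

If $K=2$, then $v\le0.08$ and $g=2v/3$. For $0\le r\le g$ we have $2v+r\le v_0+r\le1-(2v+r)$, so $I(v_0+r)\ge I(2v+r)$. By \eqref{num}, the left side of \eqref{len} is at most
\[
\int_{2v}^{8v/3}\frac{dr}{I(r)}
\le\frac3{2.13}\int_{2v/3}^{8v/9}\frac{dr}{I(r)}
\le\frac3{2.13}\,\frac{\log(4/3)}{\log(3/2)}\int_{2v/3}^{v}\frac{dr}{I(r)} .
\]
The last step uses that $r/I(r)$ is increasing. The constant in front is less than $1$, which proves \eqref{len}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{normal}]
Call the vector $W$, its mean $\theta$ and its covariance $\Sigma$. Changing signs, assume that all $\theta_j\le0$. By (H2), dividing each coordinate by its standard deviation can only add errors, so we may assume unit variances. Let $k_0$ be the number of zero means.

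\emph{Case $k_0\ge2$.} Write $W=W(1)$, where $W(s)-\theta$ is a Brownian motion with covariance $\Sigma$. Let $\mathcal N$ initially consist of the zero means. Add an index $j$ to $\mathcal N$ when $W_j(s)$ first reaches $0$, provided this happens before time $1$. Indices arriving together are added one at a time. With $\mathcal N$ the current set, define
\[
\Psi(s)=\min\Big\{1,\ \sum_{j\in\mathcal N}P\big(|W_j(s)+\sqrt{1-s}\,\xi|\ge t_{|\mathcal N|}\big)\Big\},
\]
where the probability refers to $\xi$ alone. Then $\Psi(0)=\alpha$. Between two additions the sum is a martingale, so $\Psi$ is a supermartingale there. At an addition the new coordinate equals $0$, and $\Psi$ does not increase, by Lemma \ref{add}. There are finitely many additions, so optional stopping gives $E\Psi(1)\le\alpha$.

An error is a rejection of some member of the final set $\mathcal N$. The first such rejection occurs while at least $|\mathcal N|$ hypotheses remain, so that coordinate has $|W_j|\ge t_{|\mathcal N|}$. Hence $\Psi(1)=1$ whenever there is an error.

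\emph{Case $k_0=1$.} Let $\theta_1=0$. For $j\ge2$ write $W_j=\theta_j+\rho_jW_1+B_j(1)$, where $|\rho_j|\le1$ and $B$ is a Brownian motion independent of $W_1$. Let $\tau$ be the first time at which $\theta_j+B_j(s)=0$ for some $j\ge2$.

On $\{\tau<1\}$, condition on $B$ up to time $\tau$. Then $W$ is normal with variances in $(0,1]$ and nonpositive means, of which at least two are zero. An error in the original problem is also an error in this one, so the first case applies. On $\{\tau\ge1\}$ we have $W_j\le|W_1|$ for all $j$, so an error requires $|W_1|\ge t_1$. This event is independent of $B$ and has probability $\alpha$.

\emph{Case $k_0=0$.} Run $W(s)$ until some coordinate reaches $0$. If this does not happen before time $1$, there is no error. If it does, one of the previous cases applies conditionally.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{holm}]
Change signs so that all $\theta_j\le0$. Take $\gamma=\alpha/2$, so that $z_k=t_k$. Given $\eta\in(0,1)$, choose $b\ge10$ with $Cb^{-2}\le\eta$. Then choose $K$ with $t_K\ge3b$, and $b'\ge b$ with $CKb'e^{-cb'}\le\eta$. Put $J=\{j:\theta_j\ge-b'\}$.

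Suppose the first error concerns some $j\notin J$ and is made when $k$ hypotheses remain. Then $T_j\ge t_k$. All earlier rejections were correct, so their statistics are below $-t_k$, and $\#\{i:T_i\ge-t_k\}\le k$. If $k\ge K$, then $N_b(3b)\le k$ and $M_b\ge z_{N_b(3b)}$. If $k<K$, then $M_{b'}\ge z_1$ and $N_{b'}(1)\le K$. By Theorem \ref{far}, such a first error has probability at most $2\eta+o(1)$.

It remains to bound the probability of an error in $J$. Passing to a subsequence, we may assume that $q=|J|$ is constant or tends to infinity.

Let $q$ be constant. Along a further subsequence, the means $\theta_j$ and the correlations within $J$ converge. By \eqref{mom} and the central limit theorem, $(T_j)_{j\in J}$ converges in law to a normal vector with unit variances. By (H3), an error in $J$ is also an error of the procedure run on $J$ alone. For large $n$ it remains an error when judged against the limiting means. By (H1), the portmanteau theorem and Proposition \ref{normal}, its probability is at most $\alpha+o(1)$.

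Let $q\to\infty$, and put $k_1=\lceil(1-\eta)q\rceil$. Suppose the procedure reaches a step at which fewer than $k_1$ hypotheses remain. Then more than $\eta q$ members of $J$ have $|T_j|\ge t_{k_1}$. On $G$ we have $|T_j|\le2(b'+|Z_j|)$ for $j\in J$. Since $EZ_j^2=1$ and $t_{k_1}\to\infty$, Markov's inequality shows that this event has probability $o(1)$. Outside it, an error at $j\in J$ requires $|T_j^0|\ge t_{k_1}$, because $T_j^0=T_j$ when $\theta_j=0$ and $T_j^0\ge T_j$ otherwise. By \eqref{marg}, the probability of an error in $J$ is at most
\[
\{1+o(1)\}\,q\alpha/k_1+o(1)\le\alpha/(1-\eta)+o(1).
\]

Thus $\limsup P(\mathcal E)\le2\eta+\alpha/(1-\eta)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{scr}]
Take $\gamma=\alpha$, and fix $b\ge10$ and $\eta\in(0,1)$. For large $n$ we have $a_n\ge3b$, so $\hat k\ge N_b(3b)$. By \eqref{far1}, a hypothesis with $\theta_j<-b$ is rejected with probability at most $Cb^{-2}+o(1)$.

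Let $J=\{j:-b\le\theta_j\le0\}$, and suppose that $q=|J|\ge1$. On $G$, a member of $J$ is discarded only if $|Z_j|\ge a_n/2-b$. By Markov's inequality, $\hat k\ge k_1=\lceil(1-\eta)q\rceil$ with probability $1-o(1)$. In that case a rejection of $j\in J$ requires $T_j^0\ge T_j\ge z_{k_1}$. By \eqref{marg},
\[
\limsup P(\mathcal E')\le Cb^{-2}+\alpha/(1-\eta).
\]
Let $b\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{series}]
We use the same two tools as \cite{CSW}. By Berbee's coupling lemma \cite[Lemma 2.1]{Be}, there are i.i.d.\ copies $\tilde Y_1,\dots,\tilde Y_{n'}$ of $Y_1$ such that
\[
P(Y_i\ne\tilde Y_i\text{ for some }i)\le n'\beta(m)\le c_3n'/n\to0 .
\]
By the moment inequality of Shao and Yu \cite[Theorem 4.1]{SY}, $E|Y_{1j}-m\mu_j|^{2+\delta}\le C'm^{1+\delta/2}$, where $C'$ depends only on $\delta$ and the constants in \eqref{ts}. So the $\tilde Y_i$ satisfy \eqref{mom} with $L=C'c_2^{-1-\delta/2}$, and their means have the signs of the $\mu_j$. Apply Theorems \ref{holm} and \ref{scr} with sample size $n'$.
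\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Andrews, D. W. K. and Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} \textbf{78} 119--157.

\bibitem{Be} Berbee, H. (1987). Convergence rates in the strong law for bounded mixing sequences. \emph{Probab. Theory Related Fields} \textbf{74} 255--270.

\bibitem{CSW} Chen, X., Shao, Q.-M. and Wu, W. B. (2014). Self-normalized Cram\'er type moderate deviations under dependence. arXiv preprint.

\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2019). Inference on causal and structural parameters using many moment inequalities. \emph{Rev. Econ. Stud.} \textbf{86} 1867--1900.

\bibitem{DLS} de la Pe\~na, V. H., Lai, T. L. and Shao, Q.-M. (2009). \emph{Self-Normalized Processes}. Springer, Berlin.

\bibitem{Ding} Ding, Y., Li, Q., Shi, Y., Sun, L. and Zhang, L. (2025). Gaussian multiplier bootstrap procedure for the $k$th largest coordinate of high-dimensional statistics. arXiv:2508.14400.

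\bibitem{EPG} Ellis, J. L., Pecanka, J. and Goeman, J. (2018). Gaining power in multiple testing of interval hypotheses via conditionalization. arXiv:1801.00141.

\bibitem{FHY} Fan, J., Hall, P. and Yao, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? \emph{J. Amer. Statist. Assoc.} \textbf{102} 1282--1288.

\bibitem{Fi} Finner, H. (1999). Stepwise multiple test procedures and control of directional errors. \emph{Ann. Statist.} \textbf{27} 274--289.

\bibitem{GR} Guo, W. and Romano, J. P. (2015). On stepwise control of directional errors under independence and some dependence. \emph{J. Statist. Plann. Inference} \textbf{163} 21--33.

\bibitem{Ha} Hansen, P. R. (2005). A test for superior predictive ability. \emph{J. Bus. Econom. Statist.} \textbf{23} 365--380.

\bibitem{Holm} Holm, S. (1979). A simple sequentially rejective multiple test procedure. \emph{Scand. J. Statist.} \textbf{6} 65--70.

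\bibitem{JSW} Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} \textbf{31} 2167--2215.

\bibitem{Sh80} Shaffer, J. P. (1980). Control of directional errors with stagewise multiple test procedures. \emph{Ann. Statist.} \textbf{8} 1342--1347.

\bibitem{Sh02} Shaffer, J. P. (2002). Multiplicity, directional (type III) errors, and the null hypothesis. \emph{Psychol. Methods} \textbf{7} 356--369.

\bibitem{SY} Shao, Q.-M. and Yu, H. (1996). Weak convergence for weighted empirical processes of dependent sequences. \emph{Ann. Probab.} \textbf{24} 2098--2127.

\bibitem{SF} Song, F. and Feng, L. (2026). High dimensional bootstrap and asymptotic expansion for the $k$-th largest coordinate. arXiv:2604.04785.

\bibitem{Wa} Wang, Q. (2005). Limit theorems for self-normalized large deviation. \emph{Electron. J. Probab.} \textbf{10} 1260--1285.

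\bibitem{ZSS} Zhao, Q., Small, D. S. and Su, W. (2019). Multiple testing when many $p$-values are uniformly conservative, with application to testing qualitative interaction in educational interventions. \emph{J. Amer. Statist. Assoc.} \textbf{114} 1291--1304.

\end{thebibliography}

\end{document}
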